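\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\lct}{lct}

\newcommand{\vbf}{\mathbf{v}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lonely runners with incommensurable speeds}
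\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Lonely Runner Conjecture of Wills and Cusick predicts that $k$ runners with nonzero constant speeds on a track of length one are, at some time, all at least $1/(k+1)$ away from their common starting point. The union bound gives $1/(2k)$, and the conjecture is known for $k\leq14$. We show that, once redundant runners are discarded, the union bound can be multiplied by the dimension of the speeds over $\Q$. This proves the conjecture, for every $k$, whenever at most half of the speeds are pairwise commensurable. We also prove the conjecture of Henze and Malikiosis on covering radii of lattice zonotopes, and an unconditional finite-checking theorem for runners with arbitrary starting points.
\end{abstract}
\maketitle

\section{Introduction}
The Lonely Runner Conjecture goes back to work of Wills \cite{wills} on Diophantine approximation and of Cusick \cite{cusick} on view obstruction; see \cite{survey} for its history. It is named after the following picture from \cite{bienia}.

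Suppose that $k+1$ runners leave the same point of a circular track of length one, each at a different constant speed. A runner is \emph{lonely} at a given moment if nobody else is closer than $\frac1{k+1}$. The conjecture says that everybody is lonely sooner or later. Measuring speeds relative to one runner, and writing $\norm{x}$ for the distance from $x$ to the nearest integer, we arrive at the usual statement.

\begin{conjecture}[Lonely Runner Conjecture for $k+1$ runners]
\label{conj:lrc}
For any nonzero real numbers $v_1,\ldots,v_k$, some $t\in\R$ satisfies
\[\min_{1\leq i\leq k}\norm{tv_i}\geq\frac1{k+1}.\]
\end{conjecture}

The cases $k\leq6$ were settled in a series of papers ending with \cite{bhk} and \cite{barajas}. Rosenfeld \cite{rosenfeld} introduced a computational method which proved $k=7$. Trakulthongchai \cite{trak} added a sieve and reached $k\in\{8,9\}$ (for $k=8$ see also \cite{rosenfeld2}). Further refinements gave $k\leq12$ \cite{st} and $k\leq14$ \cite{allikvere}. For general $k$, the union bound gives $\frac1{2k}$ in place of $\frac1{k+1}$. Following Tao \cite{tao}, Bedert \cite{bedert} improved this to $\frac1{2k}+k^{-5/3-o(1)}$.

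Call two speeds \emph{commensurable} if their ratio is rational. This splits the index set $[k]=\{1,\ldots,k\}$ into \emph{commensurability classes}. When there is more than one class, the known approach \cite{bhk,hm} is to invoke Conjecture \ref{conj:lrc} for fewer speeds, which is unavailable when $k$ is large. In this paper we gain the whole missing factor of two unconditionally, provided that no class holds a majority.

Our results allow arbitrary starting points. For $\vbf\in(\R\setminus\{0\})^k$ and $\sbf\in\R^k$, put
\[\gamma(\vbf,\sbf)=\sup_{t\in\R}\ \min_{1\leq i\leq k}\norm{tv_i+s_i}.\]

\begin{theorem}
\label{thm:half}
If every commensurability class has at most $k/2$ members, then $\gamma(\vbf,\sbf)\geq\frac1k$ for every $\sbf$. In particular, the Lonely Runner Conjecture holds for such speeds.
\end{theorem}

This is a consequence of our main theorem. For nonempty $I\subseteq[k]$, let $\vbf_I$ and $\sbf_I$ be the subtuples indexed by $I$, and let $\dim\vbf_I$ be the dimension of the $\Q$-vector space spanned by the $v_i$ with $i\in I$.

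\begin{theorem}
\label{thm:dim}
For all $\vbf\in(\R\setminus\{0\})^k$ and $\sbf\in\R^k$, there is a nonempty $I\subseteq[k]$ such that
\[\gamma(\vbf,\sbf)=\gamma(\vbf_I,\sbf_I)\geq\frac{\dim\vbf_I}{2|I|}.\]
\end{theorem}

Thus, whenever $\gamma(\vbf,\sbf)\leq K/k$, a set of speeds of dimension at most $2K$ is responsible. The inequality is sharp in every dimension, even for $\sbf=\mathbf0$ (see Section \ref{sec:main}).

If every $d$ of the speeds are linearly independent over $\Q$, where $d\leq k$, then Theorem \ref{thm:dim} gives $\gamma(\vbf,\sbf)\geq\frac d{2k}$. For $d=1$ this is Schoenberg's bound \cite{schoenberg} for billiard motions in a cube. Its extension to all $d$ was conjectured by Henze and Malikiosis \cite[Conjecture 1.7]{hm}, in the geometric form below. The \emph{covering radius} of a convex body $Z\subseteq\R^n$ is the infimum of all $\rho>0$ with $\rho Z+\Z^n=\R^n$.

\begin{theorem}
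\label{thm:zono}
Let $k\geq n$, and suppose that any $n$ of the vectors $\zbf_1,\ldots,\zbf_k\in\Z^n$ are linearly independent. Then the zonotope $Z=\sum_{i=1}^k[\mathbf0,\zbf_i]$ has covering radius at most $n/k$.
\end{theorem}

Here $n$ corresponds to $k-d$. The bound obtained in \cite{hm} is $O\big(\frac{n\log n}{k-n+1}\big)$, which gives no information when $d$ is small compared to $k$.

Theorem \ref{thm:dim} also applies to integer speeds, when they are large.

\begin{theorem}
\label{thm:finite}
Let $k\geq2$, and let $v_1,\ldots,v_k$ be positive integers with greatest common divisor $1$. For every $\sbf$,
\[\gamma(\vbf,\sbf)\geq\min\Big\{\frac1k,\ \min_{|I|=k-1}\gamma(\vbf_I,\sbf_I)\Big\}-\frac12\,(v_1+\cdots+v_k)^{-1/(k-1)}.\]
\end{theorem}

If $\sbf=\mathbf0$ and Conjecture \ref{conj:lrc} holds for $k-1$ speeds, this recovers the bound $v_1+\cdots+v_k<\binom{k+1}2^{k-1}$ on a counterexample. That bound is due to Malikiosis, Santos and Schymura \cite{mss}, and the proofs in \cite{rosenfeld,trak,st} rest on it. The counterpart in \cite{mss} for arbitrary starting points assumes the Lonely Vector Property, which was later refuted by Blanco, Criado and Santos \cite{bcs}. Theorem \ref{thm:finite} needs no such assumption.

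We stress that we do not prove Conjecture \ref{conj:lrc} in full: when all speeds are commensurable, Theorem \ref{thm:dim} is just the union bound. Note also that, applied to the values of a generic flow on a graph, Theorem \ref{thm:dim} produces circular flows. The resulting fact that $(4m+2)$-edge-connected graphs have circular $(2+\frac1m)$-flows is not ours. It appears in recent work of Jafari \cite{jafari} and Naserasr \cite{naserasr}.

\section{Covering a torus by planks}
\label{sec:planks}
We first recast the problem as a covering problem and explain where the gain over the union bound comes from. Let $\T=\R/\Z$, and write $|A|$ for the Haar measure of a closed set $A\subseteq\T$.

\begin{definition}
A \emph{plank} in $\T^d$ is a set
\[P=\{\xbf\in\T^d:\ubf\cdot\xbf\in A\},\]
where $\ubf\in\Z^d\setminus\{\mathbf0\}$ and $A\subseteq\T$ is closed. We call $\ubf$ its \emph{normal} and $|A|$ its \emph{width}. Given planks $P_1,\ldots,P_k$ with data $(\ubf_i,A_i)$, and $I\subseteq[k]$, let $w(I)=\sum_{i\in I}|A_i|$, and let $r(I)$ be the rank of the vectors $\ubf_i$ with $i\in I$.
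\end{definition}

If the speeds have dimension $d$, then the race traces out a dense line in a $d$-dimensional torus, and each runner forbids a plank. The union bound says that planks which cover the torus have total width at least $1$. We prove the following.

\begin{theorem}
\label{thm:cover}
If the planks $P_1,\ldots,P_k$ cover $\T^d$, and no proper subfamily does, then $w([k])\geq r([k])$.
\end{theorem}

Most of the work goes into a sufficient condition for not covering.

\begin{proposition}
\label{prop:hall}
If $w(I)<r(I)$ for every nonempty $I\subseteq[k]$, then $P_1,\ldots,P_k$ do not cover $\T^d$.
\end{proposition}

Much as in \cite{rosenfeld,trak}, we look for a witness among the points whose denominator is a prime $p$. On these points a plank becomes a union of parallel hyperplanes of $\F_p^d$. Coverings by hyperplanes can be studied with the polynomial method, as was done by Jamison \cite{jamison}, Alon and Tarsi \cite{alontarsi}, and DeVos \cite{devos}. In Section \ref{sec:pre} this reduces Proposition \ref{prop:hall} to showing that a certain product of linear forms lies outside the ideal $(X_1^p,\ldots,X_d^p)$.

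What makes this manageable is that we may let $p$ tend to infinity while the normals stay fixed. By a theorem of Hara and Yoshida \cite{hy}, the question is then decided by the convergence of an integral over $\mathbb C^d$. In Section \ref{sec:ver} we check the convergence using H\"older's inequality.

\section{Reduction to a prime modulus}
\label{sec:pre}
Fix planks $P_1,\ldots,P_k$ as above, and write $\Xbf=(X_1,\ldots,X_d)$.

\begin{definition}
Let $p$ be a prime. A tuple $(a_1,\ldots,a_k)$ of nonnegative integers is \emph{$p$-admissible} if, in the ring $\F_p[\Xbf]$,
\[\prod_{i=1}^k(\ubf_i\cdot\Xbf)^{a_i}\notin(X_1^p,\ldots,X_d^p).\]
\end{definition}

Equivalently, the product contains a monomial in which every exponent is less than $p$. Since the condition is non-membership in an ideal, decreasing the entries of a $p$-admissible tuple keeps it $p$-admissible. We are interested in the tuple with entries
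\[a_i(p)=\#B_i(p),\qquad\text{where}\quad B_i(p)=\big\{j\in\{0,1,\ldots,p-1\}:j/p\in A_i\big\}.\]

\begin{lemma}
\label{lem:null}
If $(a_1(p),\ldots,a_k(p))$ is $p$-admissible, then $P_1,\ldots,P_k$ do not cover $\T^d$.
\end{lemma}
\begin{proof}
Consider the polynomial
\[F(\Xbf)=\prod_{i=1}^k\ \prod_{j\in B_i(p)}(\ubf_i\cdot\Xbf-j)\in\F_p[\Xbf].\]
Its homogeneous part of top degree is $\prod_i(\ubf_i\cdot\Xbf)^{a_i(p)}$. So $F$ contains a monomial of degree $\deg F$ in which every exponent is less than $p$. By the Combinatorial Nullstellensatz \cite[Theorem 1.2]{alon}, a polynomial with this property does not vanish on all of $\F_p^d$.

Choose $\xbf\in\Z^d$ with $F(\xbf)\neq0$ in $\F_p$. For each $i$, the residue of $\ubf_i\cdot\xbf$ modulo $p$ is not in $B_i(p)$. This says that the point $\xbf/p\in\T^d$ is not in $P_i$.
\end{proof}

\begin{lemma}
\label{lem:count}
For each $i$, we have $\limsup_{p\to\infty}a_i(p)/p\leq|A_i|$.
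\end{lemma}
\begin{proof}
Let $\varepsilon>0$. As $A_i$ is compact, it is covered by finitely many arcs, say $N$, of total length at most $|A_i|+\varepsilon$. Hence $a_i(p)\leq(|A_i|+\varepsilon)p+N$ for every $p$.
\end{proof}

\section{Verification of admissibility}
\label{sec:ver}
We begin with a short argument in dimension two. The general proof does not use it, but it shows by elementary means where the factor of two in Theorem \ref{thm:half} comes from.

\subsection{Case $d=2$}
The argument is the Wronskian trick familiar from Mason's theorem; compare \cite{monsky}.

\begin{lemma}
\label{lem:plane}
Suppose that $\ubf_1,\ldots,\ubf_k\in\Z^2$ are nonzero and pairwise non-proportional modulo $p$. If $0\leq a_i<p$ for all $i$ and $a_1+\cdots+a_k\leq2p-k$, then $(a_1,\ldots,a_k)$ is $p$-admissible.
\end{lemma}
\begin{proof}
We may discard the indices with $a_i=0$. Let $f=\prod_i(\ubf_i\cdot\Xbf)^{a_i}$ and $D=\deg f$. Suppose that $f=GX_1^p+HX_2^p$. We may take $G$ and $H$ homogeneous of degree $D-p<p$. Let a prime denote differentiation in $X_1$, and put $W=GH'-G'H$. Since $f'=G'X_1^p+H'X_2^p$, we have
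\[WX_2^p=Gf'-G'f\qquad\text{and}\qquad WX_1^p=H'f-Hf'.\]
The polynomial $\prod_i(\ubf_i\cdot\Xbf)^{a_i-1}$ divides $f$ and $f'$, so it divides $W$. Its degree is $D-k$, which exceeds $2(D-p)-1$. Therefore $W=0$.

A rational function in one variable over $\F_p$ with zero derivative and degree less than $p$ is constant. Setting $X_2=1$, we see that $G$ and $H$ are linearly dependent over $\F_p$. Then $f$ is divisible by the $p$th power of a linear form, which contradicts $a_i<p$.
\end{proof}

Planks with proportional normals can be merged into a single plank. So Lemmas \ref{lem:null}, \ref{lem:count} and \ref{lem:plane} already prove Proposition \ref{prop:hall} for $d=2$.

\subsection{General $d$}
Let $f\in\Z[\Xbf]$ be nonzero, with $f(\mathbf0)=0$. Its \emph{log canonical threshold} at the origin is
\[\lct(f)=\sup\big\{c>0:|f|^{-2c}\text{ is integrable near }\mathbf0\in\mathbb C^d\big\}.\]
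For a prime $p$, let $\nu_f(p)$ be the largest integer $\nu\geq0$ such that $f^\nu\notin(X_1^p,\ldots,X_d^p)$ in $\F_p[\Xbf]$. We quote the following result without proof.

\begin{theorem}[Hara and Yoshida \cite{hy}; Musta\c{t}\u{a}, Takagi and Watanabe \cite{mtw}]
\label{thm:hy}
As $p\to\infty$ through the primes, $\nu_f(p)/p\to\lct(f)$.
\end{theorem}

In detail, \cite[Theorem 3.4]{mtw} shows that the $F$-pure threshold $c_p$ of $f$ modulo $p$ tends to $\lct(f)$, and \cite[Proposition 1.9]{mtw} shows that $\nu_f(p)=\lceil c_pp\rceil-1$.\footnote{In \cite{mtw} the polynomial ring is localized at $(X_1,\ldots,X_d)$. This does not change $\nu_f(p)$, because $(X_1^p,\ldots,X_d^p)$ is primary to that maximal ideal.}

We also need the matroid partition theorem \cite{edmonds}: a finite family of vectors can be split into $D$ linearly independent subfamilies if every subfamily has at most $D$ times as many members as its rank.

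\begin{proof}[Proof of Proposition \ref{prop:hall}]
The hypothesis consists of finitely many strict inequalities. We can therefore choose positive integers $D,m_1,\ldots,m_k$ such that
\[|A_i|<\frac{m_i}D\quad\text{for all }i,\qquad\qquad\sum_{i\in I}m_i\leq D\,r(I)\quad\text{for all }I\subseteq[k].\]
The family containing $m_i$ copies of each $\ubf_i$ then splits into $D$ linearly independent subfamilies. Accordingly,
\[f(\Xbf):=\prod_{i=1}^k(\ubf_i\cdot\Xbf)^{m_i}=f_1(\Xbf)\cdots f_D(\Xbf),\]
where each $f_j$ is a (possibly empty) product of linearly independent linear forms.

Let $0<c<1/D$. After a linear change of variables, $f_j$ is a product of distinct coordinates. The function $|z|^{-2cD}$ is locally integrable on $\mathbb C$, because $cD<1$. Hence $|f_j|^{-2cD}$ is locally integrable on $\mathbb C^d$. On the unit ball $\Omega\subseteq\mathbb C^d$, H\"older's inequality gives
\[\int_\Omega|f|^{-2c}\leq\prod_{j=1}^D\left(\int_\Omega|f_j|^{-2cD}\right)^{1/D}<\infty.\]
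Thus $\lct(f)\geq1/D$. By Theorem \ref{thm:hy} and Lemma \ref{lem:count}, for each $i$,
\[\lim_{p\to\infty}\frac{m_i\nu_f(p)}p\geq\frac{m_i}D>|A_i|\geq\limsup_{p\to\infty}\frac{a_i(p)}p.\]
So for all large primes $p$ we have $a_i(p)\leq m_i\nu_f(p)$ for every $i$. The tuple $(m_1\nu_f(p),\ldots,m_k\nu_f(p))$ is $p$-admissible by the definition of $\nu_f(p)$. Hence $(a_1(p),\ldots,a_k(p))$ is $p$-admissible too, and Lemma \ref{lem:null} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:half} and \ref{thm:dim}}
\label{sec:main}
We pass from Proposition \ref{prop:hall} to Theorem \ref{thm:cover} by a deficiency argument, modelled on the proof of Tarsi's lemma on minimal unsatisfiable formulas \cite{al}.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Among the sets $J\subseteq[k]$ that maximize $w(J)-r(J)$, choose one that is maximal under inclusion. Comparison with the empty set gives $w(J)\geq r(J)$, so it is enough to show that $J=[k]$.

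Suppose not. Then some point $\xbf_0\in\T^d$ lies in none of the planks $P_j$ with $j\in J$. Moreover, for every nonempty $I\subseteq[k]\setminus J$, the set $I\cup J$ is not a maximizer, and so
\begin{equation}
\label{eq:contract}
w(I)<r(I\cup J)-r(J).
\end{equation}

Let $L\subseteq\Q^d$ be the span of the $\ubf_j$ with $j\in J$, and let $\bbf_1,\ldots,\bbf_e\in\Z^d$ be a basis of its orthogonal complement. The linear map
\[\ubf\mapsto\ubf'=(\ubf\cdot\bbf_1,\ldots,\ubf\cdot\bbf_e)\]
has kernel $L$. Therefore the right-hand side of \eqref{eq:contract} is the rank of the vectors $\ubf_i'$ with $i\in I$. In particular, $\ubf_i'\neq\mathbf0$ for $i\notin J$. By \eqref{eq:contract} and Proposition \ref{prop:hall}, the planks
\[\{\ybf\in\T^e:\ubf_i'\cdot\ybf\in A_i-\ubf_i\cdot\xbf_0\},\qquad i\notin J,\]
leave some point $\ybf\in\T^e$ uncovered.

Put $\xbf=\xbf_0+y_1\bbf_1+\cdots+y_e\bbf_e\in\T^d$. For $i\notin J$, we have $\ubf_i\cdot\xbf=\ubf_i\cdot\xbf_0+\ubf_i'\cdot\ybf\notin A_i$. For $j\in J$, we have $\ubf_j\cdot\xbf=\ubf_j\cdot\xbf_0\notin A_j$. So $\xbf$ lies in none of $P_1,\ldots,P_k$, a contradiction.
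\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\omega_1,\ldots,\omega_d$ be a basis of the subgroup of $\R$ generated by the speeds, and write $v_i=\ubf_i\cdot(\omega_1,\ldots,\omega_d)$ with $\ubf_i\in\Z^d\setminus\{\mathbf0\}$. Then $r(I)=\dim\vbf_I$. By Kronecker's theorem, the points $(t\omega_1,\ldots,t\omega_d)$ with $t\in\R$ are dense in $\T^d$. Hence, for every nonempty $I\subseteq[k]$,
\begin{equation}
\label{eq:kron}
\gamma(\vbf_I,\sbf_I)=\max_{\xbf\in\T^d}\ \min_{i\in I}\norm{\ubf_i\cdot\xbf+s_i}.
\end{equation}
Let $\delta=\gamma(\vbf,\sbf)$. The planks
\[P_i=\{\xbf\in\T^d:\norm{\ubf_i\cdot\xbf+s_i}\leq\delta\}\]
have width $2\delta$, and they cover $\T^d$ by \eqref{eq:kron}. Let $I$ index a minimal subcover. By \eqref{eq:kron} again, $\gamma(\vbf_I,\sbf_I)\leq\delta$. Equality holds, since removing runners cannot decrease $\gamma$. Finally, Theorem \ref{thm:cover} gives $2\delta|I|\geq r(I)$.
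\end{proof}

To see that the inequality is sharp, let $d\geq2$, take $\omega_0,\ldots,\omega_d$ linearly independent over $\Q$, and use the $k=\binom{d+1}2$ speeds $\omega_i-\omega_j$ with $i<j$. They have dimension $d$. Among $d+1$ points on the circle, some two are within $\frac1{d+1}$ of each other, and equally spaced points attain this distance. So $\gamma(\vbf,\mathbf0)=\frac1{d+1}=\frac d{2k}$. If one speed is removed, two of the points may coincide, and $\gamma$ rises to $\frac1d$. Thus Theorem \ref{thm:dim} holds only with $I=[k]$, and with equality. For $d=1$, a single runner gives equality.

\begin{proof}[Proof of Theorem \ref{thm:half}]
Take $I$ from Theorem \ref{thm:dim}. If $\dim\vbf_I\geq2$, then $\gamma(\vbf,\sbf)\geq\frac1{|I|}\geq\frac1k$. Otherwise $I$ lies in a single commensurability class, so $|I|\leq k/2$ and $\gamma(\vbf,\sbf)\geq\frac1{2|I|}\geq\frac1k$. Since $\frac1k>\frac1{k+1}$, there is a time $t$ with $\norm{tv_i+s_i}>\frac1{k+1}$ for all $i$.
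\end{proof}

Without any hypothesis on the classes, the same two cases give
\begin{equation}
\label{eq:classes}
\gamma(\vbf,\sbf)\geq\min\Big\{\frac1k,\ \min_C\gamma(\vbf_C,\sbf_C)\Big\},
\end{equation}
where $C$ runs over the commensurability classes.

Spencer's weak form of the conjecture (see \cite{correlation}) asks only that some runner in the race becomes lonely. We obtain it for every race that cannot be translated and rescaled to have integer speeds.

\begin{corollary}
Suppose that $k+1$ runners have distinct speeds whose differences are not all commensurable. Then, from any starting positions, at least one of them becomes lonely.
\end{corollary}
\begin{proof}
If the runner with speed $a$ is never lonely, then by Theorem \ref{thm:half} some set $a+\Q b$ contains more than $\frac k2+1$ of the $k+1$ speeds. Any two such sets share at least two points, and hence are equal. So all runners who are never lonely have their speeds in one such set. By hypothesis, this set misses some speed.
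\end{proof}

\section{Zonotopes and integer speeds}

\begin{proof}[Proof of Theorem \ref{thm:zono}]
If $k=n$, then integer translates of the parallelepiped $Z$ cover $\R^n$. So assume that $d=k-n\geq1$. Let $U$ be a $k\times d$ integer matrix whose columns form a basis of
\[\{\xbf\in\R^k:x_1\zbf_1+\cdots+x_k\zbf_k=\mathbf0\},\]
and let $\ubf_1,\ldots,\ubf_k$ be its rows. Any $d$ rows are linearly independent. Indeed, if $U\xi$ vanishes in $d$ coordinates, then it is a linear relation among $n$ of the $\zbf_i$, so $U\xi=\mathbf0$ and $\xi=\mathbf0$. Thus $r(I)=\min\{|I|,d\}\geq|I|d/k$.

Let $\frac nk<\rho<1$ and $\ybf\in\R^n$. Write $\ybf=\sum_is_i\zbf_i$ with $s_i\in\R$, and let $A_i$ be the image of $[\rho,1]-s_i$ in $\T$. Then $|A_i|=1-\rho<d/k$, so Proposition \ref{prop:hall} applies. It gives $\xi\in\R^d$ such that $s_i+\ubf_i\cdot\xi\in(0,\rho)+\Z$ for all $i$. Consequently,
\[\ybf=\sum_{i=1}^k(s_i+\ubf_i\cdot\xi)\,\zbf_i\in\rho Z+\Z^n.\qedhere\]
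\end{proof}

Integer speeds behave like incommensurable ones when the runners all return close to the start at once, with lap counts that are not proportional to their speeds.

\begin{lemma}
\label{lem:laps}
Let $v_1,\ldots,v_k$ be positive integers. Suppose that $\alpha\in\R$ and $\ell_1,\ldots,\ell_k\in\Z$ satisfy $|\alpha v_i-\ell_i|\leq\lambda$ for all $i$. Partition $[k]$ into classes $C$ according to the value of $\ell_i/v_i$. Then, for every $\sbf$,
\[\gamma(\vbf,\sbf)\geq\min\Big\{\frac1k,\ \min_C\gamma(\vbf_C,\sbf_C)\Big\}-\frac\lambda2.\]
\end{lemma}
\begin{proof}
Fix an irrational $\theta$, and put $v_i'=v_i+\theta\ell_i\neq0$. The commensurability classes of $\vbf'$ are exactly the classes $C$. Each $\vbf_C'$ is a nonzero multiple of $\vbf_C$, so $\gamma(\vbf'_C,\sbf_C)=\gamma(\vbf_C,\sbf_C)$. By \eqref{eq:classes}, it remains to show that $\gamma(\vbf,\sbf)\geq\gamma(\vbf',\sbf)-\lambda/2$.

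Given $t\in\R$, choose $y\equiv\theta t\pmod1$ with $|y|\leq\frac12$. Then, for all $i$,
\[tv_i'\equiv tv_i+y\ell_i=(t+y\alpha)v_i+y(\ell_i-\alpha v_i)\pmod1.\]
Hence $\norm{(t+y\alpha)v_i+s_i}\geq\norm{tv_i'+s_i}-\lambda/2$, as required.
\end{proof}

For instance, Conjecture \ref{conj:lrc} holds for the integer speeds in Lemma \ref{lem:laps} whenever $\lambda\leq\frac2{k(k+1)}$ and no value of $\ell_i/v_i$ occurs more than $k/2$ times. As in \cite{mss}, the geometry of numbers supplies a close return when the speeds are large.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\lambda=(v_1+\cdots+v_k)^{-1/(k-1)}$, let $|\vbf|$ be the Euclidean length of $\vbf$, and let $\pi$ be the orthogonal projection onto $\vbf^\perp$. Since the speeds have no common factor, $\pi(\Z^k)$ is a lattice of covolume $1/|\vbf|$. The compact symmetric convex body $\pi([-\lambda,\lambda]^k)$ has volume
\[(2\lambda)^{k-1}\,\frac{v_1+\cdots+v_k}{|\vbf|}=\frac{2^{k-1}}{|\vbf|}.\]
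By Minkowski's theorem, it contains a nonzero point of the lattice. In other words, there are $\alpha\in\R$ and $(\ell_1,\ldots,\ell_k)\in\Z^k\setminus\R\vbf$ with $|\alpha v_i-\ell_i|\leq\lambda$ for all $i$.

The ratios $\ell_i/v_i$ are not all equal. So each class $C$ in Lemma \ref{lem:laps} lies in some set $I$ of size $k-1$, and $\gamma(\vbf_C,\sbf_C)\geq\gamma(\vbf_I,\sbf_I)$. The theorem follows.
\end{proof}

Let $\gamma_k$ be the infimum of $\gamma(\vbf,\sbf)$ over all $k$-tuples $\vbf$ of distinct positive integers and all $\sbf$. The speeds $1,\ldots,k$ show that $\gamma_k\leq\frac1{k+1}$, and the inequality is strict for $5\leq k\leq17$ \cite{bcs}.

\begin{corollary}
The infimum $\gamma_k$ is attained for every $k$.
\end{corollary}
\begin{proof}
This is clear for $k=1$, and we proceed by induction. Adding a runner cannot increase $\gamma$, so $\gamma_k\leq\gamma_{k-1}$. If equality holds, add any new speed to an optimal configuration with $k-1$ speeds. Otherwise $\gamma_k<\min\{\frac1k,\gamma_{k-1}\}$. By Theorem \ref{thm:finite}, a minimizing sequence then involves only finitely many tuples $\vbf$, up to scaling. For each of them, $\gamma(\vbf,\sbf)$ is a continuous function of $\sbf\in\T^k$, and so has a minimum.
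\end{proof}

\section{Further work}
The case that remains is that of a commensurability class holding a majority. Suppose that Conjecture \ref{conj:lrc} were known whenever all classes have at most $\beta k$ members. By adding independent irrational speeds, we would get the bound $(\beta-o(1))/m$ for any $m$ integer speeds. Raising the proportion $\frac12$ in Theorem \ref{thm:half} therefore means improving the union bound for integer speeds by a constant factor.

Our argument cannot do this as it stands, because it sees only the widths of the planks and the ranks of their normals. Indeed, $m$ runners with equal speeds and equally spaced starting points have $\gamma=\frac1{2m}$. Progress in dimension one has to use the common starting point or the distinctness of the speeds.

Finally, our proof gives no explicit bound on the prime $p$ when $d\geq3$, since Theorem \ref{thm:hy} is a statement about a limit. It would be useful to have a version of Lemma \ref{lem:plane} in every dimension. This would bound the denominator of a witness in the torus, which is the kind of information that the computations of \cite{rosenfeld,trak} work with.

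\end{document}
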